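\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\area}[1]{\mathsf{Area}(#1)}
\newcommand{\leng}[1]{\mathsf{Length}(#1)}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{qst}{Question}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{definition}{Definition}

\title{Non-convex caustics and Innami's theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Innami, a billiard table having convex caustics with rotation
numbers tending to $\frac12$ is an ellipse. Arnold and Bialy asked whether the
convexity of the caustics can be relaxed. We show that it can be replaced by
one scalar condition, the non-negativity of the signed area, and we give an
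effective version which uses a single caustic. In the second part of the paper
we show that this condition is sharp. A limit of such caustics is always built
from two hedgehogs, and every transversal pair of analytic hedgehogs occurs.
In particular, every ellipse is a limit of centrally symmetric non-elliptic
algebraic ovals having caustics with rotation numbers tending to $\frac12$.
\end{abstract}

\section{Introduction.}

Let $\Gamma$ be a closed, strictly convex, $C^1$-smooth plane curve of diameter
$D$. The Birkhoff billiard inside $\Gamma$ defines a map $T$ on the cylinder of
oriented lines meeting the interior of the table. We refer to \cite{KH} for the
basic facts on billiards and twist maps.

Put $n_\f=(\cos\f,\sin\f)$ and $e_\f=(-\sin\f,\cos\f)$. The line
$\{x\cdot n_\f=p\}$ with direction $e_\f$ has coordinates $(\f,p)$, and $T$
preserves $dp\wedge d\f$. Integrals without limits are taken over
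$[0,2\pi]$. We describe caustics by their support functions.

\begin{definition}
A Lipschitz $2\pi$-periodic function $u$ is called a \emph{caustic} of $\Gamma$
if the graph $\{p=u(\f)\}$ is invariant under $T$. Its \emph{signed area} is
\[
\area{u}=\frac12\int (u^2-u'^2)\,d\f .
\]
\end{definition}

The envelope of the lines of the graph is the curve $un_\f+u'e_\f$. It may have
cusps and self-intersections. When it is a convex caustic with support function
$u$, the signed area is the usual one. If $\Gamma$ is $C^2$ with positive
curvature, then by Birkhoff's theorem every rotational invariant curve of $T$ is
the graph of a caustic. We denote its rotation number by $\rho$. Reversing all
the lines if necessary, we always assume $\rho\le\frac12$.

The Birkhoff conjecture says that only ellipses have an annulus foliated by
caustics. It was proved when the annulus is the whole cylinder \cite{Bialy},
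near ellipses \cite{KS,Huang}, and for centrally symmetric tables foliated up
to $\rho=\frac14$ \cite{BM}. A proof for an annulus adjacent to the boundary is
given in the recent preprints \cite{OpenAI}. At the other end of the range of
rotation numbers a sequence of caustics is enough, provided that they are
convex.

\begin{thm}[Innami (2002), \cite{Innami}]\label{thm:Innami}
If $\Gamma$ has convex caustics whose rotation numbers tend to $\frac12$, then
$\Gamma$ is an ellipse.
\end{thm}

Arnold and Bialy \cite{AB} deduced this from the string construction and asked
for a more general statement in which convexity is relaxed. Convexity cannot be
simply dropped. Smooth tables of constant width have non-convex caustics
\cite{Knill} accumulating to the curve of diameters \cite{horizontal}. Such a
table is centrally symmetric only if it is a disc, so one could still hope that
these are the only exceptions. Our first result identifies the part of
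convexity which is responsible for the rigidity.

\begin{thm}\label{thm:area}
For every caustic $u$ of $\Gamma$ the number
\[
\Delta=\pi^2D^2(1-2\rho)-2\,\area{u}
\]
is non-negative. There are points $F_1,F_2$ and a constant $S$ such that
\begin{equation}\label{eq:stab}
\bigl|\,|x-F_1|+|x-F_2|-S\,\bigr|\le \pi^2D(1-2\rho)+\tfrac32\sqrt{\Delta}
\qquad\text{for all }x\in\Gamma .
\end{equation}
If $u_n$ are caustics with rotation numbers $\rho_n\nearrow\frac12$,
$\rho_n<\frac12$, then $\limsup\area{u_n}\le0$, and equality holds if and only
if $\Gamma$ is an ellipse.
\end{thm}

Thus Theorem \ref{thm:Innami} holds for arbitrary caustics of non-negative
signed area. We also describe what happens when the area stays negative. Call a
function $a$ with $a(\f+\pi)=-a(\f)$ a \emph{hedgehog} (the usual term is
projective hedgehog), and define the \emph{distance} to it by
\[
d_a(x)=\frac14\int|x\cdot n_\f-a(\f)|\,d\f .
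\]
A point $F$ is identified with the hedgehog $F\cdot n_\f$, and then
$d_F(x)=|x-F|$. So the curves $\{d_a+d_b=S\}$ are ``ellipses'' whose foci are
hedgehogs.

\begin{thm}\label{thm:limits}
If $\Gamma$ has caustics $u_n$ with $\rho_n\to\frac12$, then there are Lipschitz
hedgehogs $a,b$ such that $d_a+d_b$ is constant on $\Gamma$. If all
$\rho_n<\frac12$, one can choose them so that a subsequence of $u_n$ converges
uniformly to $\max(a,b)$.
\end{thm}

The converse is true for analytic hedgehogs in general position.

\begin{thm}\label{thm:real}
Let $a,b$ be real-analytic hedgehogs such that all zeros of $a-b$ are simple.
Then for every sufficiently large $S$ the curve $\Gamma=\{d_a+d_b=S\}$ is an
analytic oval of positive curvature, not of constant width. It has analytic
caustics $u_n$ with irrational rotation numbers $\rho_n\nearrow\frac12$ such
that
\[
u_n\to\max(a,b),\qquad \area{u_n}\to\tfrac12\bigl(\area{a}+\area{b}\bigr).
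\]
It is not an ellipse unless both $a$ and $b$ are points.

The same conclusions hold for a fixed $S>|F_1-F_2|>0$, if $a$ and $b$ are
sufficiently close to the points $F_1$ and $F_2$ in a fixed complex strip
$|\mathrm{Im}\,\f|<r$.
\end{thm}

\begin{cor}\label{cor:alg}
Let $a=-b=c\cos\f+\eps\cos3\f$ and $S>2c>0$. For small $\eps\ne0$ the curve
$\{d_a+d_b=S\}$ is an algebraic oval, symmetric in both coordinate axes. It is
neither an ellipse nor of constant width. It has caustics with rotation numbers
tending to $\frac12$ and areas tending to $-4\pi\eps^2$.
\end{cor}

These ovals approximate any given ellipse. So the condition on the area in
Theorem \ref{thm:area} cannot be weakened by any fixed amount, even for
symmetric algebraic tables close to an ellipse.

The proofs are based on the following ideas.
\begin{itemize}
\item The string construction remains valid for a non-convex caustic, if the
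length of the string is defined by Cauchy's formula.
\item A caustic with $\rho$ close to $\frac12$ is thin in some direction. By
Wirtinger's inequality, a thin caustic whose area is not too negative is close
to a segment.
\item The lines of two hedgehogs form separatrices which do not split. The
return map along them is close to a linear twist, uniformly up to the
separatrices, so Moser's twist theorem applies infinitely many times.
\end{itemize}

Two ingredients have close predecessors. The string construction on a pair of
bodies of constant width, which gives the curves $\{d_a+d_b=S\}$ and their
singular invariant curves of rotation number $\frac12$, is due to Baranzini
\cite{Baranzini}, who builds on \cite{Knill}. Theorem \ref{thm:limits} shows
that, with Lipschitz data, this construction gives all the tables in question.
The accumulation of a non-split separatrix by invariant curves in
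near-integrable maps was proved by Katok and Krikorian \cite{KK}, and we follow
their use of the return map. We prove the version needed here, for a cycle of
saddles.

Our results concern sequences of caustics. They do not settle the Birkhoff
conjecture for an annulus of non-convex caustics adjacent to $\rho=\frac12$.

\subsection*{Structure of the paper.}
Section \ref{sec:area} contains the proofs of Theorems \ref{thm:area} and
\ref{thm:limits}. Theorem \ref{thm:real} and Corollary \ref{cor:alg} are proved
in Section \ref{sec:real}. Section \ref{sec:open} lists some remaining
questions.

\section{Area of caustics and Innami's result.}\label{sec:area}

We begin with two remarks on the dynamics.

\begin{rem}\label{rem:f}
A line arriving at the point of $\Gamma$ with outer normal $n_\psi$ has angle
$\psi-\delta$, where $0<\delta<\pi$, and its reflection has angle $\psi+\delta$.
On a caustic, $T$ acts by an increasing homeomorphism $f$ of the variable $\f$,
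with $0<f(\f)-\f<2\pi$. The point of reflection is given by
$\psi=\frac12(\f+f(\f))$, which is also a homeomorphism of the circle. Hence at
each $x\in\Gamma$ exactly one line of the caustic arrives and exactly one
leaves. We denote their angles by $\f_\mp=\psi\mp\delta$. The mean value of
$f(\f)-\f$ along an orbit is $2\pi\rho$, so $f(\f)-\f=2\pi\rho$ for some $\f$.
\end{rem}

\begin{rem}\label{rem:rev}
Reversing the lines turns $u$ into the caustic $u^*(\f)=-u(\f+\pi)$, which has
the same area and has rotation number $1-\rho$. If $\rho=\frac12$, we replace
$u$ by $\max(u,u^*)$. This is again a caustic with $\rho=\frac12$, because $T$
preserves the region above both graphs. The area does not change, since
$\min(u,u^*)$ is the reverse of $\max(u,u^*)$ and their areas add up to
$\area{u}+\area{u^*}$. So for $\rho=\frac12$ we may assume $u\ge u^*$.
\end{rem}

For a continuous periodic function $u$ put
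\[
\Phi_u(x)=\int\max\bigl(u(\f),\,x\cdot n_\f\bigr)\,d\f .
\]
If $u$ is the support function of a convex set, this is the perimeter of the
convex hull of the set and the point $x$. Clearly
\begin{equation}\label{eq:L1}
|\Phi_u(x)-\Phi_v(x)|\le\|u-v\|_{L^1}.
\end{equation}

\begin{lm}\label{lm:string}
Let $u$ be a caustic of $\Gamma$.
\begin{enumerate}
\item For $x\in\Gamma$ the function $g_x(\f)=x\cdot n_\f-u(\f)$ is positive on
$(\f_-,\f_+)$ and negative on $(\f_+,\f_-+2\pi)$.
\item The function $g_x$ has Lipschitz constant at most $D$.
\item The function $\Phi_u$ is constant on $\Gamma$.
\end{enumerate}
\end{lm}

\begin{proof}
The zeros of $g_x$ correspond to the lines of the caustic passing through $x$.
By Remark \ref{rem:f} they are $\f_-$ and $\f_+$. All lines of the caustic meet
the interior of the table, so $g_x(\psi)>0>g_x(\psi+\pi)$. This proves the first
statement.

Let $u$ be differentiable at $\f$. Let $x_0$ and $x_1$ be the initial and the
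final points of the chord $(\f,u(\f))$. By the first statement,
$g_{x_0}'(\f)\le0\le g_{x_1}'(\f)$, that is,
$x_0\cdot e_\f\le u'(\f)\le x_1\cdot e_\f$. Hence the point $y=un_\f+u'e_\f$
lies on the chord, and $|g_x'(\f)|=|(x-y)\cdot e_\f|\le D$.

Since $g_x$ has only two zeros, $\Phi_u$ is differentiable at $x\in\Gamma$, with
\[
\nabla\Phi_u(x)=\int_{\psi-\delta}^{\psi+\delta}n_\f\,d\f=2\sin\delta\;n_\psi .
\]
This vector is normal to $\Gamma$, which proves the third statement.
\end{proof}

The \emph{width} of $u$ in the direction $\f$ is
$u(\f)+u(\f+\pi)=u(\f)-u^*(\f)$. We denote its minimum by $w$.

\begin{lm}\label{lm:width}
For every caustic, $0\le w\le\pi D(1-2\rho)$.
\end{lm}

\begin{proof}
By Remark \ref{rem:f} there is $x\in\Gamma$ with $\f_+=\f_-+2\pi\rho$. The width
in the direction $\f_-$ equals
\[
x\cdot n_{\f_-}+u(\f_-+\pi)=-g_x(\f_-+\pi).
\]
By Lemma \ref{lm:string} this number is non-negative, and it is at most
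$D(\f_-+\pi-\f_+)=\pi D(1-2\rho)$.

If $\rho<\frac12$, the graphs of $u$ and $u^*$ have different rotation numbers
and so are disjoint. Then the width never vanishes, and hence it is positive.
If $\rho=\frac12$, it is non-negative by Remark \ref{rem:rev}.
\end{proof}

For convex curves the next lemma is a stable form of an inequality of Kubota
\cite{Kubota}. The point is that it needs no convexity.

\begin{lm}\label{lm:Kubota}
Let $u$ be any Lipschitz periodic function with minimal width $w$, and let
$L=\int u\,d\f$. Then there is a segment, possibly reduced to a point, whose
support function $\sigma$ satisfies
\[
3\,\bigl\|u-\tfrac w2-\sigma\bigr\|_{L^2}^2\le wL-\frac{\pi w^2}{2}-2\,\area{u}.
\]
\end{lm}

\begin{proof}
Rotate the plane so that the minimal width is attained at $\f=0$. Write
$u=o+g+\frac w2$, where $o$ is a hedgehog and $g$ is $\pi$-periodic. Then
$g\ge0$ and $g(0)=0$. Hedgehogs are orthogonal to $\pi$-periodic functions, and
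$L=\int g\,d\f+\pi w$. Therefore
\[
wL-\frac{\pi w^2}{2}-2\,\area{u}=\int(o'^2-o^2)\,d\f+\int(g'^2-g^2)\,d\f .
\]
The function $o$ has only odd harmonics. If $O\cdot n_\f$ is its first harmonic,
the first integral is at least $8\|o-O\cdot n_\f\|_{L^2}^2$.

On $[0,\pi]$ expand $g=\sum_{k\ge1}b_k\sin k\f$. Here $b_1\ge0$ because $g\ge0$.
The second integral equals
\[
\pi\sum_{k\ge2}(k^2-1)b_k^2\ge3\,\bigl\|g-b_1|\sin\f|\bigr\|_{L^2}^2 .
\]
It remains to take $\sigma=O\cdot n_\f+b_1|\sin\f|$. This is the support
function of the segment with endpoints $O\pm(0,b_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:area}]
The function $u$ is smaller than the support function of $\Gamma$, so
$L\le\leng{\Gamma}\le\pi D$. Lemmas \ref{lm:width} and \ref{lm:Kubota} give
\[
3\,\bigl\|u-\tfrac w2-\sigma\bigr\|_{L^2}^2\le\Delta .
\]
Hence $\Delta\ge0$ and
\begin{equation}\label{eq:usigma}
\|u-\sigma\|_{L^1}\le\pi w+\sqrt{2\pi\Delta/3}
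\le\pi^2D(1-2\rho)+\tfrac32\sqrt\Delta .
\end{equation}
Let $F_1,F_2$ be the endpoints of the segment. By Cauchy's formula,
\[
\Phi_\sigma(x)=|x-F_1|+|x-F_2|+|F_1-F_2| .
\]
Since $\Phi_u$ is constant on $\Gamma$, the estimate \eqref{eq:stab} follows from
\eqref{eq:L1} and \eqref{eq:usigma}.

Let now $\rho_n\to\frac12$. The inequalities $\Delta_n\ge0$ give
$\limsup\area{u_n}\le0$. If equality holds, then $\Delta_n\to0$ along a
subsequence. By \eqref{eq:usigma} the corresponding segments are bounded, so we
may assume that they converge. In the limit, \eqref{eq:stab} says that
$|x-F_1|+|x-F_2|$ is constant on $\Gamma$, so $\Gamma$ is an ellipse.

Conversely, in an ellipse the caustics with $\rho<\frac12$ are the confocal
ellipses, and their areas are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
By Lemma \ref{lm:string} the functions $u_n$ are uniformly bounded and uniformly
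Lipschitz. Let $u$ be the uniform limit of a subsequence. By \eqref{eq:L1} the
function $\Phi_u$ is constant on $\Gamma$. By Lemma \ref{lm:width} we have
$u\ge u^*$, with equality at some $\f_0$ and hence also at $\f_0+\pi$.

Put $a=u$ on $[\f_0,\f_0+\pi]$ and $a=u^*$ on $[\f_0+\pi,\f_0+2\pi]$, and put
$b=u+u^*-a$. These are Lipschitz hedgehogs, and $u=\max(a,b)$. The function
$c=x\cdot n_\f$ is a hedgehog too. So the values of $\max(a,b,c)$ at $\f$ and at
$\f+\pi$ add up to
\[
\max(a,b,c)-\min(a,b,c)=\tfrac12\bigl(|a-b|+|c-a|+|c-b|\bigr).
\]
Integrating, we get $\Phi_u=d_a+d_b+\frac14\int|a-b|\,d\f$.
\end{proof}

\section{Caustics accumulating to a pair of hedgehogs.}\label{sec:real}

The graphs of $a$ and $b$ will be the stable and unstable curves of hyperbolic
periodic points of $T$, located at the zeros of $a-b$. We first check that these
graphs are exactly invariant under $T^2$. Then we show that for long strings a
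suitable power of $T$ is close to an integrable map. Finally we study the return
map along the graph of $\max(a,b)$.

\paragraph*{The optical property.}
Closeness of analytic functions below means uniform closeness on a fixed complex
neighborhood.

\begin{lm}\label{lm:optical}
Let $\mathcal E=\{|x-F_1|+|x-F_2|=S\}$ be an ellipse or a circle, and let $a,b$
be analytic hedgehogs close to $F_1,F_2$. Then $\Gamma=\{d_a+d_b=S\}$ is an
analytic oval close to $\mathcal E$, and it depends analytically on $a$ and $b$.
Its billiard map interchanges the graphs of $a$ and $b$.
\end{lm}

\begin{proof}
For $x$ near $\mathcal E$ the function $(x-F_1)\cdot n_\f$ has exactly two zeros,
and they are simple. So the same is true for $x\cdot n_\f-a(\f)$. Let
$\f_a=\f_a(x)$ be the zero at which this function increases. The other zero is
$\f_a+\pi$. Then
\begin{equation}\label{eq:da}
d_a(x)=\frac12\int_{\f_a}^{\f_a+\pi}\bigl(x\cdot n_\f-a(\f)\bigr)d\f,
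\qquad \nabla d_a(x)=e_{\f_a}.
\end{equation}
The same holds for $b$. By the implicit function theorem the level set contains
an analytic oval close to $\mathcal E$, which depends analytically on $a$ and
$b$. The function $d_a+d_b$ is convex and has non-zero gradient on this oval, so
the level set has no other points.

The outer normal at $x\in\Gamma$ is a positive multiple of
$e_{\f_a}+e_{\f_b}$. Hence the line of the graph of $a$ which arrives at $x$ has
direction $e_{\f_a}$, and its reflection has direction $-e_{\f_b}$. The reflected
line is $(\f_b+\pi,\,b(\f_b+\pi))$, which belongs to the graph of $b$. The roles
of $a$ and $b$ are symmetric.
\end{proof}

\paragraph*{Long strings.}
Let now $a,b$ be arbitrary analytic hedgehogs, and put $\eps=2/S$. The curve
$\{d_a+d_b=S\}$, scaled by $\eps$, becomes $\{d_{\eps a}+d_{\eps b}=2\}$. For
small $\eps$, Lemma \ref{lm:optical} applies to it, with $\mathcal E$ the unit
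circle. So $T$ interchanges the graphs of $a$ and $b$. The support function of
the table is $h=\eps^{-1}+h_0(\psi)+O(\eps)$, and $\eps h$ is analytic in
$(\psi,\eps)$. We use the notation
\[
m=\tfrac12(a+b),\qquad v=\tfrac12(a-b),\qquad q=p-m(\f).
\]

\begin{lm}\label{lm:flow}
Let $N=\lfloor1/\eps\rfloor$. As $S\to\infty$, the map $T^{2N}$ converges,
uniformly on a complex neighborhood of the two graphs, to the time-one map of
the vector field
\begin{equation}\label{eq:flow}
\dot\f=-4q,\qquad \dot q=-4vv' .
\end{equation}
This field has the first integral $q^2-v^2=(p-a)(p-b)$.
\end{lm}

\begin{proof}
The map $T\colon(\f,p)\mapsto(\f_1,p_1)$ is given by
\[
p=h(\psi)\cos\delta-h'(\psi)\sin\delta,\qquad
p_1=h(\psi)\cos\delta+h'(\psi)\sin\delta,
\]
where $\f=\psi-\delta$ and $\f_1=\psi+\delta$. Put
$\delta=\frac\pi2-\eps\vartheta$. The first equation becomes
$p=\vartheta-h_0'(\f+\frac\pi2)+O(\eps)$. For bounded $p$ it determines
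$\vartheta$ as an analytic function of $(\f,p,\eps)$, and
\[
\f_1=\f+\pi-2\eps\vartheta,\qquad p_1=p+2h_0'(\f+\tfrac\pi2)+O(\eps).
\]
The graph of $a$ is mapped to the graph of $b$, and $b(\f+\pi)=-b(\f)$. Letting
$\eps\to0$ we get $h_0'(\f+\frac\pi2)=-m(\f)$. Therefore $\vartheta=q+O(\eps)$
and $q_1=q+O(\eps)$, and
\[
T^2(\f,q)=\bigl(\f+2\pi-4\eps q,\ q+\eps Y(\f,q)\bigr)+O(\eps^2)
\]
for some analytic function $Y$.

Since $T^2$ preserves $dq\wedge d\f$, the function $Y$ does not depend on $q$.
Since $T^2$ preserves the graph $q=v(\f)$, we have $Y=-4vv'$. Thus, up to
$O(\eps^2)$, the map $T^2$ is one step of Euler's method for \eqref{eq:flow}.
The graphs $q=\pm v$ form a compact invariant set of this field, so $N$ steps
converge to the time-one map on a complex neighborhood of them.
\end{proof}

\paragraph*{The return map.}
We use two classical theorems of Moser.

\emph{The normal form} \cite{Moser}. Let $F$ be a real-analytic area-preserving
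map with a hyperbolic fixed point whose multipliers are positive. Near this
point there are analytic symplectic coordinates in which
\begin{equation}\label{eq:normal}
F(\xi,\eta)=\bigl(e^{\lambda(E)}\xi,\ e^{-\lambda(E)}\eta\bigr),\qquad
E=\xi\eta,\quad\lambda(0)>0 .
\end{equation}
The proof is by majorants. So the size of the complex domain of these
coordinates, and their bounds, are uniform for all maps which are close to $F$
on a fixed complex neighborhood of the point.

\emph{The twist theorem} \cite[\S\S32--34]{SM}. Fix a Diophantine number
$\alpha$ and $r>0$. Consider a real-analytic map
$(t,z)\mapsto(t-z+f,\ z+g)$, where $f$ and $g$ are $1$-periodic in $t$ and
holomorphic for $|\mathrm{Im}\,t|<r$, $|z-\alpha|<r$. Assume that every closed
graph over the $t$-circle meets its image. If $\sup(|f|+|g|)$ is small enough,
then there is an analytic invariant graph on which the map is conjugate to
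$t\mapsto t-\alpha$. This graph tends to $\{z=\alpha\}$ in $C^1$ as
$\sup(|f|+|g|)\to0$.

\begin{thm}\label{thm:acc}
Let $a_k\to a_0$ and $b_k\to b_0$ be convergent sequences of analytic periodic
functions. Suppose that $a_0-b_0$ has zeros and that all of them are simple.
Denote by $\Sigma_k$ the graph of $\max(a_k,b_k)$. Let $F_k\to F_0$ be
real-analytic area-preserving maps, converging uniformly on a complex
neighborhood of $\Sigma_0$. Assume the following.
\begin{enumerate}
\item For every $k\ge0$ the map $F_k$ preserves $\Sigma_k$ and fixes its corners.
\item The corners of $\Sigma_0$ are hyperbolic points of $F_0$ with positive
multipliers. All other points of $\Sigma_0$ are moved by $F_0$ in the direction
of decreasing $\f$.
\item The map $F_0$ preserves $H=(p-a_0)(p-b_0)$.
\end{enumerate}
Fix a Diophantine number $\alpha$. Then for all large $k$ and all $n\ge n_0(k)$
the map $F_k$ has an analytic invariant graph on which it is conjugate to the
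rotation by $-2\pi/(n+\alpha)$. As $n\to\infty$, these graphs converge to
$\Sigma_k$ uniformly, and in $C^1$ away from the corners.
\end{thm}

\begin{proof}
\textbf{1. Coordinates.}
Let $O_1,\dots,O_l$ be the corners of $\Sigma_k$ in the order of decreasing $\f$,
and let $O_{l+1}=O_1$. Near $O_j$ take the coordinates \eqref{eq:normal} for
$F_k$, with the function $\lambda=\lambda_j$. Choose them so that the region
above $\Sigma_k$ is $\{\xi,\eta>0\}$. It is enough to prove the theorem along a
subsequence of any given subsequence. So by Montel's theorem we may assume that
these coordinates converge to normal coordinates for $F_0$.

Define the outgoing time $t$ and the incoming time $s$ by
\[
\xi=e^{\lambda_j(E)t},\qquad \eta=e^{-\lambda_j(E)s}.
\]
The map $F_k$ preserves $E$ and adds $1$ to both $t$ and $s$. The area form is
$\lambda_j(E)\,dt\wedge dE=\lambda_j(E)\,ds\wedge dE$. For $E>0$ put
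$y=-\log E$. Then the two times are related by
\begin{equation}\label{eq:passage}
t=s-\frac{y}{\lambda_j(E)}
 =s-\frac{y}{\lambda_j(0)}+O\bigl(|y|e^{-\mathrm{Re}\,y}\bigr).
\end{equation}
The estimate holds also for complex $y$ with large real part.

\textbf{2. Transition maps.}
Extend the outgoing coordinates $(t,E)$ of $O_j$ along the arc $O_jO_{j+1}$ by
iterating $F_k$. A number of iterations independent of $k$ brings a fundamental
segment of the arc into the chart of $O_{j+1}$, where we have the incoming
coordinates $(s,E')$. The arc is given both by $E=0$ and by $E'=0$. Hence the
transition map has the form
\[
s=t+\nu_j(t,E),\qquad E'=E\,\mu_j(t,E),
\]
where $\nu_j$ and $\mu_j>0$ are $1$-periodic in $t$. These functions are
holomorphic in a domain $|\mathrm{Im}\,t|<r_0$, $|E|<r_0$ independent of $k$.
They converge there to the corresponding functions for $F_0$.

Consider the case of $F_0$. An analytic function invariant under
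\eqref{eq:normal} depends on $E$ only. So in each chart $H$ is a function of $E$,
and its derivative at $E=0$ is non-zero because the corner is a non-degenerate
critical point of $H$. Hence $\mu_j$ does not depend on $t$, and
$\prod_j\mu_j=1$ at $E=0$. The preservation of area now shows that
$\partial s/\partial t$ depends on $E$ only. By periodicity it equals $1$. So
$\nu_j$ does not depend on $t$ either.

Consequently, for $F_k$ the transition map in the variables $(t,y)$ is
\begin{equation}\label{eq:trans}
(t,y)\mapsto(t+c_j,\ y+c_j')+O\bigl(\kappa_k+e^{-\mathrm{Re}\,y}\bigr).
\end{equation}
Here $c_j,c_j'$ are real constants, $\sum_jc_j'=0$, and $\kappa_k\to0$.

\textbf{3. Invariant curves of the return map.}
Start in the outgoing coordinates of $O_1$, and apply alternately the maps
\eqref{eq:trans} and \eqref{eq:passage} until we return to these coordinates.
We obtain a map
\[
\mathcal R(t,y)=(t-\beta y+c,\ y)
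+O\bigl(\kappa_k+|y|e^{-\mathrm{Re}\,y}\bigr),
\qquad\beta=\sum_j\frac1{\lambda_j(0)} .
\]
The real numbers $\beta$ and $c$ depend on $k$, but $\beta$ stays between two
positive constants. The formula holds when $\mathrm{Re}\,y$ is large and
$|\mathrm{Im}\,t|,|\mathrm{Im}\,y|<r_1$. Here $r_1>0$ is independent of $k$. It
is chosen so small that all intermediate points stay in the domains of the
transition maps.

Consider $t$ and $s$ modulo $1$. Each transition map preserves the area form and
the circle $E=0$. Each passage \eqref{eq:passage} preserves the area form and all
circles $E=\mathrm{const}$. Therefore $\mathcal R$ preserves the area between a
closed graph and the circle $E=0$. So every such graph meets its image.

Put $z=\beta y-c-n$. Modulo an integer shift of $t$, the map $\mathcal R$ is
$(t,z)\mapsto(t-z,z)$ with an error $O(\kappa_k+ne^{-n/\beta})$. This holds on a
complex domain around $z=\alpha$ whose size is independent of $k$ and $n$. For
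large $k$ and $n$ the twist theorem gives an analytic invariant graph
$y=y_1(t)$. On it, the lift $\mathcal R$ is conjugate to the translation by
$-(n+\alpha)$.

The images of this graph under the partial compositions are periodic graphs
$y=y_j(t)$ in the outgoing coordinates of the points $O_j$. By taking $k$ and
then $n$ large, we make all slopes $|y_j'|$ smaller than
$\frac12\min_i\lambda_i(0)$. Also $y_j=n/\beta+O(1)$.

\textbf{4. Back to the phase cylinder.}
By construction the curves $y=y_j(t)$ agree on the overlaps of the charts. Since
$y_1$ is invariant under $\mathcal R$, they form a closed immersed analytic
curve. It is invariant under $F_k$, because $F_k$ adds $1$ to $t$ and the
functions $y_j$ are periodic. In the parameter which linearizes $\mathcal R$, the
map $F_k$ is the shift by $1$, and one turn around the cylinder is the shift by
$n+\alpha$. This gives the stated rotation.

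It remains to see that the curve is a graph over $\f$. The positive $\xi$-axis
leaves $O_j$ in the direction of decreasing $\f$, and the positive $\eta$-axis
in the direction of increasing $\f$. So $\partial_\xi\f<0<\partial_\eta\f$ in a
neighborhood of $O_j$. In this neighborhood $|t|=O(n)$ along our curve, and for
large $n$
\[
\frac{d\log\xi}{dt}=\lambda_j(0)+O(ne^{-n/\beta})>0,\qquad
\frac{d\log\eta}{dt}=-y_j'-\frac{d\log\xi}{dt}<0 .
\]
Hence $d\f/dt<0$ there.

Outside any fixed neighborhoods of the corners, $t$ ranges over bounded
intervals, and both $E=e^{-y_j(t)}$ and $dE/dt$ tend to zero as $n\to\infty$. So
there the curve converges in $C^1$ to $\Sigma_k$, and again $d\f/dt<0$. This
proves the graph property and the convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
The hedgehog $a-b$ changes sign, so it has zeros. We apply Theorem \ref{thm:acc}
in two situations.

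\emph{Long strings.} Take any sequence $S_k\to\infty$. Let $a_k=a$, $b_k=b$ and
$F_k=T^{2N}$, with $N$ as in Lemma \ref{lm:flow}. Let $F_0$ be the time-one map
of \eqref{eq:flow}. The corners are saddles of this field, with eigenvalues
$\pm4|v'|$. On the rest of the curve $q=|v|$ we have $\dot\f<0$.

\emph{Tables close to an ellipse.} Take any sequences $a_k$ and $b_k$ converging
to the two foci. Let $F_k=T^2$ and $N=1$. Then $F_0$ is the square of the
billiard map of the ellipse. It preserves $H$, which is the product of the signed
distances from a line to the foci. The corners correspond to the major axis,
which is hyperbolic with positive multipliers. Any other line of $\Sigma_0$
passes through one focus and has the other on its left. So it is reflected with
$\delta<\frac\pi2$, and the lift of $T^2$ which fixes the corners decreases $\f$.

In both cases $T^2$ preserves each of the two graphs, by Lemma \ref{lm:optical}.
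Hence it preserves $\Sigma_k$ and the finite set of its corners. It fixes each
corner, since it is close to a map which does. So all the assumptions hold, and
for large $k$ we get graphs $K_n=\{p=u_n(\f)\}$ invariant under $T^{2N}$.

The curve $T(K_n)$ meets $K_n$, because $T$ preserves the finite area of the part
of the cylinder above a curve. On both curves $T^{2N}$ is conjugate to an
irrational rotation. So each of them is the closure of the orbit of a common
point, and they coincide. Thus $u_n$ is a caustic, with
\[
\rho_n=\frac12-\frac1{2N(n+\alpha)} .
\]

The derivatives $u_n'$ are uniformly bounded by Lemma \ref{lm:string}, and they
converge away from the corners. Hence $\area{u_n}\to\area{\max(a,b)}$. As in
Remark \ref{rem:rev}, this limit equals $\frac12(\area{a}+\area{b})$. A hedgehog
has only odd harmonics, so its area is negative unless it is a point. By Theorem
\ref{thm:area}, the table is not an ellipse unless both $a$ and $b$ are points.

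Finally, the corners give hyperbolic, and hence isolated, $2$-periodic orbits. In
a table of constant width no $2$-periodic orbit is isolated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
The reflection in the horizontal axis preserves $a$ and $b$. The reflection in
the vertical axis interchanges them. Since $a$ and $b$ are trigonometric
polynomials, \eqref{eq:da} shows that $d_a$ and $d_b$ are algebraic functions
near the curve. Finally, $\area{a}=\area{b}=-4\pi\eps^2$. The remaining
statements follow from Theorem \ref{thm:real}.
\end{proof}

\section{Open problems.}\label{sec:open}

Theorem \ref{thm:real} produces caustics with Diophantine return rotation
numbers, and it says nothing about the resonances between them.

\begin{qst}
Suppose that caustics foliate an annulus containing all rotation numbers in an
interval $(\frac12-\eps,\frac12)$. Must their signed areas tend to zero?
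\end{qst}

By Theorem \ref{thm:area}, this is equivalent to the Birkhoff conjecture for such
an annulus. By Theorem \ref{thm:limits}, it is enough to consider the tables
$\{d_a+d_b=S\}$.

\begin{qst}
What happens when the string is shortened? Can the caustic $\max(a,b)$ become
the boundary of a zone of instability while the table remains an analytic oval?
\end{qst}

\begin{qst}
Does Theorem \ref{thm:real} remain true when $a-b$ has multiple zeros?
\end{qst}

In this case the diameters are degenerate, and the normal form \eqref{eq:normal}
is not available.

\end{document}
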